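\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bH}{\mathbb H}
\newcommand{\bB}{\mathbb B}
\newcommand{\bS}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\sS}{\mathsf S}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\fhi}{\varphi}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\pass}{\par\medskip\noindent}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ind}{ind}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
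\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\title[Elongated Poisson-Voronoi cells in an empty half-space]{Elongated Poisson-Voronoi cells in an empty half-space:\\ limit shape and Gaussian fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Voronoi tessellation of a homogeneous Poisson point process in the lower half-space of $\R^d$, and a typical cell which reaches height $\la$. In the plane, Calka, Demichel and Enriquez found the scaling limit of this cell, the \textit{menhir}, and proved a law of large numbers for its number of vertices. We construct the menhir in every dimension, prove the convergence to it, and show that near its lowest point it coincides with a self-similar convex set. We then determine the mean and the covariance matrix of the numbers of faces up to a bounded error, and prove a central limit theorem with the optimal rate $(\log\la)^{-1/2}$. The limiting covariance matrix has the largest possible rank $\lfloor d/2\rfloor$. The number of vertices has variance $\frac{52}{125}\log\la+O(1)$ in the plane and mean $\frac{5336}{875}\log\la+O(1)$ in dimension three.
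\end{abstract}

\subjclass[2020]{Primary 60D05, 52A22; Secondary 60G55, 60F05, 52B05}
\keywords{Poisson-Voronoi tessellation; scaling limit; $f$-vector; coupling; Berry-Esseen bound}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent A cell of a Poisson-Voronoi tessellation can be large only if some large region contains no nucleus, and its shape reflects the shape of that region. Cells of large size tend to be round \cite{HS07}. Planar cells which contain a large disk or a large convex body are studied in \cite{CS05,CDE21}. The probability that the typical cell has a vertex far from its nucleus is estimated in \cite{CDE25}.

\pass The nuclei which border an empty region have cells of another kind, long and thin. To describe them, Calka, Demichel and Enriquez \cite{CDE22} keep the nuclei in the lower half-plane only, and consider a typical cell whose highest vertex is at height $\la$. Their main theorem has three parts. After an anisotropic rescaling, the cell converges to a random convex set with infinitely many vertices, which they call the menhir. The vertices of the menhir approach its lowest point at a cubic rate. Finally, the number of vertices of the cell is equivalent to $\frac45\log\la$ in probability and in $L^1$. The proof follows the boundary edge after edge with a Markov chain, and the case of higher dimensions is left open.

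\pass In this paper we extend the three statements to every dimension, and we replace the law of large numbers with second-order results which are new in the plane as well. Instead of exploring the boundary, we write the cell as the intersection of a Poisson process of half-spaces whose intensity is nearly scale invariant.

\pass Let $d\ge2$. A point of $\R^d$ is written $(u,t)$, where $u\in\R^{d-1}$ and $t$ is its height. Let $\bH=\{t>0\}$ and let $\cP$ be a Poisson point process of intensity $1$ in $\bH^c$. We call \textit{summit} of a cell, or of a face, its highest point. Let $\cC^{(\la)}$ be the typical cell with summit $(0,\la)$ and let $Z^{(\la)}$ be its nucleus, see Section \ref{sec:palm}. We denote by $f_k$ the number of $k$-dimensional faces, and set $f=(f_0,\dots,f_{d-1})$. The unit ball of $\R^{d-1}$ is $\bB$ and its volume is $\kappa$. The rescaling is
\[
F^{(\la)}(u,t)=\big(\la^{-\frac1{d+1}}u,\la^{-1}t\big).
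\]

\pass\textbf{Description of the limiting menhir $\cC^{(\infty)}$.}

\pass\textbf{1. The nuclei of the summit.} Let $G\sim\mathrm{Gamma}(d+\frac2{d+1},1)$ and $A=((d+1)G/\kappa)^{1/(d+1)}$. Independently, let $(W_0,\dots,W_d)\in\bB^{d+1}$ have a density proportional to
\[
\big|\det(1,w_i,|w_i|^2)_{0\le i\le d}\big|\;\one_{\{w_0\in\conv(w_1,\dots,w_d)\}}.
\]
For $0\le i\le d$, set $(x_i,y_i)=\big(AW_i,\frac12A^2(1-|W_i|^2)\big)$.

\pass\textbf{2. The other nuclei.} Given these variables, let $\Xi$ be the union of $\{(x_i,y_i):1\le i\le d\}$ and of a Poisson process of intensity $1$ in $\{(x,y)\in\R^{d-1}\times(0,\infty):|x|^2+2y>A^2\}$.

\pass\textbf{3. The menhir and the infinite menhir.} The menhir is
\begin{equation}\label{eq:menhir}
\cC^{(\infty)}=\big\{(u,t):2\langle u,x-x_0\rangle\le|x-x_0|^2+2t(y-y_0)\text{ for all }(x,y)\in\Xi\big\}.
\end{equation}
The \textit{infinite menhir} $\cK$ is given by the same formula with $(x_0,y_0)=(0,0)$, and with $\Xi$ replaced by a Poisson process of intensity $1$ in all of $\R^{d-1}\times(0,\infty)$.

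\pass\textbf{Description of the constants.} Let $\eta_1,\dots,\eta_d\in\R^{d-2}$ have a density proportional to $(1+|\eta|^2)^{-d}$ (they are absent if $d=2$), and let $\gamma_1,\dots,\gamma_d\sim\mathrm{Beta}(d,1)$, all these variables being independent. Let $T\subset\R^{d-1}$ be the simplex with vertices $(\eta_i,\gamma_i)$. Let $J$ be the number of its lower facets, that is, those whose outer normal has a negative last coordinate. For $0\le k\le d-1$ we set
\begin{equation}\label{eq:cdk}
c_{d,k}=b_d\,\E\Big[\Vol(T)\binom Jk\Big]>0,\qquad b_d=\frac{(d-1)\,(d-1)!}{d}\,(d+1)^{d-1}\kappa ,
\end{equation}
and $c_d=(c_{d,0},\dots,c_{d,d-1})$. Our main result is the following.

\begin{theo}\label{theo:main}
Let $d\ge2$.

\pass $(i)$ {\bf Scaling limit.} As $\la\to\infty$, the set $F^{(\la)}(\cC^{(\la)}-Z^{(\la)})$ converges to $\cC^{(\infty)}$ in distribution for the Hausdorff metric. Almost surely, $\cC^{(\infty)}$ is a convex body with infinitely many vertices, which accumulate only at the origin.

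\pass $(ii)$ {\bf Local behavior at the origin.} The sets $\cC^{(\infty)}$ and $\cK$ can be coupled so that they almost surely coincide below some random positive height, and $F^{(\eps)}(\cK)$ has the law of $\cK$ for every $\eps>0$. Moreover, almost surely as $\eps\to0$, the empirical distribution of
\[
\Big(\frac u{|u|},\ \frac{\kappa|u|^{d+1}}{(d+1)t}\Big)
\]
over the vertices $(u,t)$ of $\cC^{(\infty)}$ with $t\ge\eps$ converges weakly to the product of the uniform distribution on $\bS^{d-2}$ and of $\mathrm{Gamma}(d,1)$.

\pass $(iii)$ {\bf Mean and covariance of the numbers of faces.} There is a matrix $\Sigma=(\Sigma_{kl})_{0\le k,l\le d-1}$ such that, as $\la\to\infty$,
\[
\E f_k(\cC^{(\la)})=c_{d,k}\log\la+O(1),\qquad
\Cov\big(f_k(\cC^{(\la)}),f_l(\cC^{(\la)})\big)=\Sigma_{kl}\log\la+O(1).
\]
For $\ell\in\R^d$, we have $\langle\ell,\Sigma\ell\rangle=0$ if and only if $\langle\ell,f\rangle$ is constant on simple $d$-polytopes. In particular $\Sigma$ has rank $\lfloor d/2\rfloor$, and $\Sigma_{kk}>0$ for all $k$.

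\pass $(iv)$ {\bf Gaussian fluctuations.} Let $N$ be a standard normal variable. If $\sigma^2=\langle\ell,\Sigma\ell\rangle>0$, there is a constant $C$ such that for all $\la\ge e^2$,
\[
\sup_{x\in\R}\bigg|\P\bigg[\frac{\langle\ell,f(\cC^{(\la)})\rangle-\langle\ell,c_d\rangle\log\la}{\sigma\sqrt{\log\la}}\le x\bigg]-\P[N\le x]\bigg|\le\frac C{\sqrt{\log\la}}.
\]
For each $f_k$, the order of this bound is optimal.

\pass $(v)$ {\bf Dimensions two and three.} If $d=2$, then $c_{2,0}=\frac45$ and $\Sigma_{00}=\frac{52}{125}$. If $d=3$, then $c_3=\frac{2668}{875}\,(2,3,1)$.
\end{theo}

\noindent By $(iii)$, $f_k(\cC^{(\la)})/\log\la\to c_{d,k}$ in $L^2$. By $(iv)$ and the Cram\'er-Wold device, the whole vector $f(\cC^{(\la)})$ is asymptotically Gaussian. For $d=2$ the cell $\cC^{(\la)}$ is the one of \cite{CDE22}, so \eqref{eq:menhir} is another description of their menhir. Averaging along a branch, $(ii)$ also identifies the limit law in \cite[Theorem 1.1 $(ii)$]{CDE22}: it is the one for which $2|u|^3/(3t)\sim\mathrm{Gamma}(2,1)$. Apart from the cases in $(v)$, we have no closed form for the integrals \eqref{eq:cdk}, and $\Sigma$ is given by the series \eqref{eq:sigma}. We do not address the question on pair correlations which is also raised in \cite{CDE22}.

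\pass Several ingredients come from the theory of random polytopes. The replacement of balls by paraboloids is classical there \cite{SY08}, and the horizontal sections of the resulting diagram are Laguerre tessellations of the type studied in \cite{GKT}. Logarithmic variances and Gaussian limits for random polygons in a polygon go back to Groeneboom \cite{Gro88}. Optimal rates for random polygons are proved in \cite{GRT} and, with a second-order Poincar\'e inequality, in \cite{Tha26}. The rank of the covariance matrix of an $f$-vector is asked for, in another model, in \cite{Gry}. Our probabilistic tools are the normal approximation bound of Last, Peccati and Schulte \cite{LPS} and the variance bound of Schulte and Trapp \cite{ST}. The planar variance is computed from the $\mathrm{Beta}(2,2)$ recursion found in \cite{CDE22}.

\pass\textbf{Outline of the paper.} Section \ref{sec:half} describes the typical cell, first through its nuclei and then through a Poisson process of half-spaces. In Section \ref{sec:coupling} we study the infinite menhir and couple it with the cell, so that the two agree at most scales between $1$ and $\la$. Theorem \ref{theo:main} is proved in Section \ref{sec:proofs}.

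\section{A Poisson process of half-spaces}\label{sec:half}

\noindent We first give the law of the nuclei seen from a summit, which extends \cite[Propositions 2.1 and 2.2]{CDE22}. We then change coordinates, and explain in Section \ref{sec:strategy} how the new ones will be used.

\subsection{Conditioning on a summit at $(0,\la)$}\label{sec:palm}

For $\la\in(0,\infty]$ and $A>0$, put $\eps=A^2\la^{-2d/(d+1)}$. For $w\in\bB$ let
\[
g_\eps(w)=\frac{1-|w|^2}{1+\sqrt{1+\eps(1-|w|^2)}},
\]
and define on $(0,\infty)\times\bB^{d+1}$ the function
\[
p_\la(A,w_0,\dots,w_d)=A^{d^2+d+1}\,e^{-A^{d+1}\int_\bB g_\eps}\;
\frac{|\det(1,w_i,g_\eps(w_i))_{0\le i\le d}|}{\prod_{i=0}^d\sqrt{1+\eps(1-|w_i|^2)}}\;\one_{\{w_0\in\conv(w_1,\dots,w_d)\}}.
\]
It is integrable, by the bound in the proof of Lemma \ref{lem:top} below. Let $\sS=(A,W_0,\dots,W_d)$ be independent of $\cP$, with a density proportional to $p_\la$. For $\la<\infty$, set $a=A\la^{1/(d+1)}$ and
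\[
Z_i=\big(aW_i,\,-a^2g_\eps(W_i)/\la\big),\qquad0\le i\le d.
\]
These points lie on the boundary of the ball $B^*$ with center $(0,\la)$ and radius $\sqrt{\la^2+a^2}$. We define $\cC^{(\la)}$ as the cell of $Z^{(\la)}=Z_0$ in the Voronoi tessellation of $(\cP\setminus B^*)\cup\{Z_0,\dots,Z_d\}$. The next proposition shows that this is the typical cell with summit $(0,\la)$ in the sense of Palm.

\begin{prop}\label{prop:palm}
For $z\in\cP$, let $C(z)$ be the cell of $z$ and $v(z)$ its summit. There is a positive function $\tau$ such that, for every measurable $\psi\ge0$,
\[
\E\sum_{z\in\cP:\,v(z)\in\bH}\psi\big(v(z),C(z)-z\big)=\int_\bH\E\,\psi\big((u,\la),\cC^{(\la)}-Z^{(\la)}\big)\,\tau(\la)\,\dd u\,\dd\la .
\]
\end{prop}

\begin{proof}
Almost surely, every nucleus is interior to the convex hull of $\cP$ and the nuclei are in general position. So each cell is a simple polytope without horizontal edge. A vertex $v=(u,\la)\in\bH$ of $C(z_0)$ is the center of an empty ball through $d+1$ nuclei $z_i=(x_i,-y_i)$, $0\le i\le d$. If $a$ is the radius of the trace of this ball on $\partial\bH$, then
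\begin{equation}\label{eq:depth}
y_i=\sqrt{\la^2+a^2-|x_i-u|^2}-\la .
\end{equation}
The vertex $v$ is the summit of $C(z_0)$ if and only if the vertical vector $e_d$ is a nonnegative combination of the outer normals $z_i-z_0$. As \eqref{eq:depth} is strictly concave in $x_i$, this is equivalent to $x_0\in\conv(x_1,\dots,x_d)$.

We apply the multivariate Mecke formula \cite[Theorem 4.4]{LP} to $z_0$ and to the unordered set $\{z_1,\dots,z_d\}$. For fixed $x_0,\dots,x_d$, we replace $(y_0,\dots,y_d)$ with $(u,\la,a)$. Since
\[
(\la+y_i)\,\dd y_i=a\,\dd a+\langle x_i-u,\dd u\rangle-y_i\,\dd\la,
\]
the Jacobian is $a\,|\det(1,x_i,y_i)|/\prod_i(\la+y_i)$. Next we set $x_i=u+aw_i$ and $a=A\la^{1/(d+1)}$. Then $y_i=a^2g_\eps(w_i)/\la$, and the part of the ball in $\bH^c$ has volume $A^{d+1}\int_\bB g_\eps$. Lebesgue measure, multiplied by the void probability and by the indicator of a summit, becomes $\la^{-2d/(d+1)}p_\la\,\dd A\,\dd w\,\dd u\,\dd\la$. The formula follows by horizontal translation invariance, with $\tau(\la)=\frac1{d!}\la^{-2d/(d+1)}\int p_\la$.
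\end{proof}

\noindent All our conditional estimates will be polynomial in the random variable
\begin{equation}\label{eq:M}
M=3+A+\Big|\log\Big(A\min_{1\le i\le d}|W_i-W_0|\Big)\Big|.
\end{equation}

\begin{lem}\label{lem:top}
As $\la\to\infty$, $\sS$ converges in total variation to the vector $(A,W_0,\dots,W_d)$ of Section \ref{sec:intro}. Moreover, $\sup_{\la\ge1}\E M^p<\infty$ for every $p\ge1$.
\end{lem}

\begin{proof}
For $\la\ge1$ we have $(1-|w|^2)/(2+A)\le g_\eps(w)\le\frac12$. Hence
\[
p_\la\le CA^{d^2+d+1}\exp\big(-cA^{d+1}/(2+A)\big)
\]
with constants $c,C>0$ which depend only on $d$. (For fixed $\la<1$ the same bound holds with other constants.) Every power of $M$ is integrable against the right-hand side. By dominated convergence, $\la\mapsto p_\la$ is continuous from $[1,\infty]$ to $L^1$. So $\int p_\la$ is bounded away from $0$, which gives the moment bound and the convergence. Finally, $g_0=\frac12(1-|w|^2)$ and $\int_\bB g_0=\kappa/(d+1)$, so that $p_\infty$ is proportional to the density described in Section \ref{sec:intro}.
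\end{proof}

\subsection{From nuclei to half-spaces}\label{sec:coord}

To $h=(\theta,\alpha,\beta)\in\bS^{d-2}\times(0,\infty)\times\R$ we associate the half-space
\[
H_h=\{(u,t):\langle u,\theta\rangle\le\alpha+t\beta\}.
\]
We write $\dd\theta$ for surface measure, which is counting measure if $d=2$, and we set
\[
\mu(\dd h)=2^d\alpha^{d-1}\one_{\{\beta>0\}}\,\dd\theta\,\dd\alpha\,\dd\beta .
\]
The inequality $2\langle u,x\rangle\le|x|^2+2ty$ defines $H_h$ with $h=(x/|x|,|x|/2,y/|x|)$, and this map sends Lebesgue measure on $\R^{d-1}\times(0,\infty)$ to $\mu$. Therefore
\[
\cK=\bigcap_{h\in\Pi}H_h,\qquad\text{where $\Pi$ is a Poisson process with intensity $\mu$.}
\]
For $t>0$, the half-spaces which miss $(u,t)$ correspond to the region $0<2ty<|u|^2-|x-u|^2$. Thus
\begin{equation}\label{eq:void}
\mu\{h:(u,t)\notin H_h\}=\frac{\kappa|u|^{d+1}}{(d+1)t}.
\end{equation}
Computing the same measure in the coordinates $(\theta,\alpha,\beta)$ shows that, for every unit vector $\omega$,
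\begin{equation}\label{eq:sphere}
\int_{\bS^{d-2}}\langle\omega,\theta\rangle_+^{d+1}\,\dd\theta=2^{-d}d\,\kappa .
\end{equation}

\pass The cell itself has an exact description of the same form. Condition on $\sS$ and move $Z^{(\la)}$ to the origin. If $y_*$ is the depth of $Z^{(\la)}$, the summit becomes a point $(u_*,t_*)$ with
\begin{equation}\label{eq:summit}
|u_*|\le a,\qquad t_*=\la+y_*,\qquad0\le y_*\le\frac{a^2}{2\la}=\frac{A^2}2\la^{-\frac{d-1}{d+1}}.
\end{equation}
A nucleus at the relative position $(x,-y)$ imposes the constraint $2\langle u,x\rangle\le|x|^2+y^2+2ty$. This is $H_h$ with
\[
\theta=\frac x{|x|},\qquad\alpha=\frac{|x|^2+y^2}{2|x|},\qquad\beta=\frac y{|x|}.
\]
Since $\dd x\,\dd y=|x|^{d-1}\dd|x|\,\dd\theta\,\dd\beta$ and $|x|=2\alpha/(1+\beta^2)$, the image of Lebesgue measure on $\{y>0\}$ is $(1+\beta^2)^{-d}\mu$. The nucleus lies in the interior of $B^*$ exactly when $(u_*,t_*)\notin H_h$. We have proved the following.

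\begin{prop}\label{prop:half}
Given $\sS$, the set $\cC^{(\la)}-Z^{(\la)}$ is the intersection of the $d$ half-spaces induced by $Z_1,\dots,Z_d$ and of the half-spaces of a Poisson process $\Pi^{(\la)}$ with intensity $\nu=\nu_++\nu_-$. Here
\[
\nu_+=(1+\beta^2)^{-d}\,\one_{\cE^c}\,\mu,\qquad\cE=\{h:\beta>0,\ (u_*,t_*)\notin H_h\},
\]
and $\nu_-$ is carried by $\{\beta<0\}$ and is dominated by the image of Lebesgue measure on the layer $\{-y_*<y<0\}$.
\end{prop}

\noindent By \eqref{eq:void} and \eqref{eq:summit},
\begin{equation}\label{eq:E}
\mu(\cE)\le\frac{\kappa A^{d+1}}{d+1}\qquad\text{and}\qquad\cE\subset\{\beta\le a/\la\}.
\end{equation}

\subsection{How the half-spaces are used}\label{sec:strategy}

The \textit{index} $\ind(v)$ of a vertex $v$ is the number of edges which go down from $v$. In a simple polytope without horizontal edge, the $k$-faces through $v$ correspond to the sets of $k$ edges at $v$. So $v$ is the summit of exactly $\binom{\ind(v)}k$ of them, which gives the classical identity
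\begin{equation}\label{eq:index}
f_k=\sum_v\binom{\ind(v)}k .
\end{equation}
It applies almost surely to $\cC^{(\la)}$, since the horizontal coordinates of $Z_0,\dots,Z_d$ have a joint density and the other nuclei form a Poisson process. We shall split the sum \eqref{eq:index} according to the order of magnitude of the height.

At height $t$, the half-spaces which matter have $\alpha\approx t^{1/(d+1)}$ and $\beta\approx t^{-d/(d+1)}$. Distant scales are thus governed by almost disjoint parts of the process. Moreover $\nu$ is close to $\mu$ on these parts when $1\ll t\ll\la$, with errors that are summable over the scales. Section \ref{sec:coupling} makes both facts quantitative.

\section{Coupling with the infinite menhir}\label{sec:coupling}

\noindent We set $s_j=e^{j/(d+1)}$ for $j\in\Z$. We also fix finitely many sets $\Theta_i\subset\bS^{d-2}$ of positive measure with the following property: for each $u\in\R^{d-1}$ there is an $i$ such that $\langle u,\theta\rangle\ge|u|/2$ for all $\theta\in\Theta_i$.

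\subsection{The infinite menhir and its vertices}\label{sec:ideal}

The map $F^{(\eps)}$ sends $H_{(\theta,\alpha,\beta)}$ to the half-space with parameters $(\theta,\eps^{-1/(d+1)}\alpha,\eps^{d/(d+1)}\beta)$. This transformation preserves $\mu$, so $F^{(\eps)}(\cK)$ has the law of $\cK$. The action of $F^{(e)}$ on $\Pi$ is ergodic, because it shifts the independent restrictions of $\Pi$ to the sets $\{s_j\le\alpha<s_{j+1}\}$. By \eqref{eq:void}, or directly, the horizontal sections of $\cK$ are zero cells of isotropic Poisson hyperplane processes with distance exponent $d+1$, in the terminology of \cite{HS07}.

\begin{lem}\label{lem:K}
Almost surely, $\cK$ is locally a simple polyhedron without horizontal edge in $\bH$, and its interior contains $\{0\}\times(0,\infty)$. The sets $\cK\cap\{t\le L\}$ are compact and decrease to $\cK\cap\{t\le0\}=\{0\}$ as $L\downarrow0$.
\end{lem}

\begin{proof}
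If $\partial H_h$ meets a given compact subset of $\bH$, then $\alpha$ and $\beta$ are bounded. So the hyperplanes are locally finite in $\bH$. They are in general position since $\mu$ has a density, and each $H_h$ contains $\{0\}\times(0,\infty)$ in its interior.

For every $i$ and every rational $r>0$, $\Pi$ has points with $\theta\in\Theta_i$, $\alpha\le r$ and $\beta\ge1$. If $(u,t)\in\cK$ and $t\le0$, it follows that $|u|/2+|t|\le r$ for all $r$, so $(u,t)=0$. The closed convex set $\cK\cap\{t\le L\}$ then contains no half-line from the origin, and is compact.
\end{proof}

\begin{prop}\label{prop:vertices}
Let $\Theta$ be uniform on $\bS^{d-2}$ and $G'\sim\mathrm{Gamma}(d,1)$, with $\Theta$, $G'$ and $T$ independent. For every measurable $\psi\ge0$,
\[
\E\sum_{v=(u,t)}\psi\Big(\frac u{|u|},\frac{\kappa|u|^{d+1}}{(d+1)t},\ind(v)\Big)=b_d\,\E\big[\Vol(T)\,\psi(\Theta,G',J)\big],
\]
where the sum runs over the vertices of $\cK$ with $1\le t<e$.
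\end{prop}

\begin{proof}
Write $u=r\omega$ with $|\omega|=1$, and $s=\kappa r^{d+1}/((d+1)t)$. By the Mecke formula and \eqref{eq:void}, the left-hand side is $\frac1{d!}\int\psi\,e^{-s}\one_{\{1\le t<e\}}\,\dd\mu^d$, where $(u,t)$ is the common point of the hyperplanes $\partial H_{h_1},\dots,\partial H_{h_d}$. For fixed $\theta_i$ and $\beta_i$, we replace the variables $\alpha_i=\langle u,\theta_i\rangle-t\beta_i$ with $(u,t)$. The Jacobian is $|\det(\theta_i,\beta_i)|$.

Now fix $(u,t)$ and identify $\omega^\perp$ with $\R^{d-2}$. As $\alpha_i,\beta_i>0$, we can write
\[
\theta_i=q_i(\omega+\eta_i),\qquad\alpha_i=rq_i\gamma_i,\qquad\beta_i=\frac rtq_i(1-\gamma_i),
\]
with $\eta_i\in\R^{d-2}$, $q_i=(1+|\eta_i|^2)^{-1/2}$ and $\gamma_i\in(0,1)$. Then $\dd\theta_i=q_i^{d-1}\dd\eta_i$ and
\[
|\det(\theta_i,\beta_i)|=\frac rt\,(d-1)!\,\Vol(T)\prod_iq_i .
\]
For each $i$, the remaining measure is $q_i\,2^d\alpha_i^{d-1}\dd\beta_i\,\dd\theta_i=2^dr^dt^{-1}q_i^{2d}\gamma_i^{d-1}\dd\eta_i\,\dd\gamma_i$. By \eqref{eq:sphere}, it equals $\kappa r^d/t$ times the law of $(\eta_i,\gamma_i)$ given in Section \ref{sec:intro}. The integral becomes
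\[
\frac1d\int_1^e\!\!\int_0^\infty\Big(\frac{\kappa r^d}t\Big)^d\frac rt\,e^{-s}\,\E\big[\Vol(T)\psi(\Theta,s,\ind)\big]\,(d-1)\kappa\,r^{d-2}\,\dd r\,\dd t .
\]
Since $(\kappa r^d/t)^dr^{d-1}\dd r=((d+1)s)^{d-1}\dd s$, it only remains to check that $\ind=J$.

Decompose $e_d=\sum_ip_i(\theta_i,-\beta_i)$ on the outer normals. The edge which leaves the $i$-th facet goes down if and only if $p_i>0$. The numbers $p_i'=p_iq_i$ satisfy
\[
\sum_ip_i'=0,\qquad\sum_ip_i'\eta_i=0,\qquad\sum_ip_i'\gamma_i=t/r>0 .
\]
After division by $p_i'$, these relations say that the vertex $(\eta_i,\gamma_i)$ of $T$ lies at signed height $t/(rp_i')$ above the hyperplane of the opposite facet. So $p_i>0$ if and only if that facet is a lower facet.
\end{proof}

\subsection{Localization in slabs}\label{sec:local}

For $j\in\Z$ and $R\ge3$, we define the slab and the box
\[
I_j=\{e^j\le t<e^{j+1}\},\qquad Q_j(R)=\{|u|\le Rs_j,\ e^j\le t\le Re^j\}.
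\]
These are used for $\cK$. For the cell $\cC^{(\la)}-Z^{(\la)}$, we assume $\la\ge e^2$, put $m=\lfloor\log\la\rfloor$, and use the indices $0\le j\le m$ with three exceptions:
\[
I_0=\{t<e\},\qquad Q_0(R)=\{|u|\le R,\ |t|\le R\},\qquad I_m=\{t\ge e^m\}.
\]
Let $S_j(R)$ be the set of those $h$ for which $Q_j(R)$ is not contained in the interior of $H_h$. Let $\rho_j(h)$ be the smallest $R\ge3$ such that $h\in S_j(R)$. Let $R_j$ be the smallest $R\ge3$ such that the part of the cell in $I_j$ is contained in $Q_j(R)$. We fix $\ell\in\R^d$ and set
\[
X_j=\sum_{v\in I_j}\ \sum_{k=0}^{d-1}\ell_k\binom{\ind(v)}k,
\]
where $v$ runs over the vertices of the cell. By \eqref{eq:index}, $\langle\ell,f(\cC^{(\la)})\rangle=\sum_{j=0}^mX_j$. The corresponding variables for $\cK$ are denoted by $R_j^\cK$ and $X_j^\cK$. The sequence $(X_j^\cK)_{j\in\Z}$ is stationary, and $\E X_j^\cK=\langle\ell,c_d\rangle$ by Proposition \ref{prop:vertices}.

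\pass\textbf{Convention.} In the rest of Section \ref{sec:coupling}, probabilities are conditional on $\sS$. We write $x\lesssim y$ if $x\le CM^Cy$, where $M$ is given by \eqref{eq:M} and $C$ depends only on $d$, on $\ell$ and on the exponent $p$ when there is one. Lemmas \ref{lem:measure}$(a)$, \ref{lem:radius} and \ref{lem:diff} also hold for $\cK$, with $\mu$ in place of $\nu$, indices in $\Z$, and constants free of $M$. The proofs are the same, without the arguments on $\nu_-$, $\cE$ and the exceptional slabs.

\begin{lem}\label{lem:measure}
Let $R\ge3$.

\noindent$(a)$ If $0\le i\le j\le m$, then $\nu(S_i(R)\cap S_j(R))\lesssim R^{2d+1}e^{-(j-i)/3}$.

\noindent$(b)$ If $1\le j\le m-1$, then $|\mu-\nu|(S_j(R))\lesssim R^{d+3}e^{-\min(j,m-j)/3}$.
\end{lem}

\begin{proof}
We first consider $\beta>0$. If $j\ge1$ and $h\in S_j(R)$, then $\alpha+e^j\beta\le Rs_j$, and so
\begin{equation}\label{eq:box}
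\alpha\le Rs_j,\qquad\beta\le Rs_j^{-d}.
\end{equation}
For $1\le i\le j$, this gives $\mu(S_i(R)\cap S_j(R))\le CR^{d+1}(s_i/s_j)^d$. For $i=0<j$, we have $\alpha\le R+R\beta\le2R^2$ on the intersection, whose measure is thus at most $CR^{2d+1}s_j^{-d}$. For $i=j=0$, a nucleus whose half-space is in $S_0(R)$ lies within distance $2\sqrt2R$ of the origin, so $\nu(S_0(R))\le CR^d$.

We now consider $\beta<0$. By \eqref{eq:summit}, $y_*\le\frac12A^2s_m^{1-d}$, and hence $2e^iy_*\le A^2s_i^2$ for $i\le m$. A nucleus with $-y_*<y<0$ whose half-space is in $S_i(R)$ satisfies $|x|^2\le2Rs_i|x|+2Re^iy_*$. So $|x|\le(2+A)Rs_i$, and
\begin{equation}\label{eq:negative}
\nu_-(S_i(R))\le\kappa\,y_*\big((2+A)Rs_i\big)^{d-1}\lesssim R^{d-1}(s_i/s_m)^{d-1}.
\end{equation}
Since $\frac{d-1}{d+1}\ge\frac13$, these bounds prove $(a)$.

For $(b)$, we use $|\mu-\nu|\le d\beta^2\mu+\one_\cE\,\mu+\nu_-$. By \eqref{eq:box}, the first term gives $S_j(R)$ a mass at most $CR^{d+3}s_j^{-2d}$. On $\cE$ we have $\beta\le As_m^{-d}$ by \eqref{eq:E}, so the second term gives it a mass at most $CAR^d(s_j/s_m)^d$. The third term is bounded by \eqref{eq:negative}.
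\end{proof}

\begin{lem}\label{lem:radius}
For every $p\ge1$ and $0\le j\le m$, we have $\E R_j^p\lesssim1$.
\end{lem}

\begin{proof}
For $r\ge1$, consider the sets $\{\theta\in\Theta_i,\ \alpha\le rs_j,\ s_j^{-d}\le\beta\le2s_j^{-d}\}$. Each has $\mu$-measure at least $cr^d$, and $\beta\le2$ on it. By \eqref{eq:E}, its $\nu$-measure is at least $5^{-d}(cr^d-\kappa A^{d+1})$.

Suppose that they all contain a point of $\Pi^{(\la)}$, and let $(u,t)\in I_j$ belong to the cell. Then $|u|/2\le rs_j+t\beta$ for some $\beta\in[s_j^{-d},2s_j^{-d}]$. By \eqref{eq:summit}, $t\le Le^j$ with $L=e(1+A^2)$, even for $j=m$. So $|u|\le(2r+4L)s_j$. If $t<0$, then $j=0$ and the same inequality gives $|t|\le r$. Therefore
\[
\P[R_j>2r+4L]\le C\exp\big(-5^{-d}(cr^d-\kappa A^{d+1})\big).
\]
The exponent is at most $-c'r^d$ as soon as $r\ge CM^2$, which gives the result.
\end{proof}

\noindent For a function $X$ of a Poisson process, let $D_hX$ be its increment when the point $h$ is added, and let $D^2_{h,h'}X=D_hD_{h'}X$. Statements on these operators are meant for almost every $h$ and $h'$, so that general position is preserved. The Fock space representation \cite[Theorem 18.6]{LP} reads $\Cov(X,Y)=\sum_{n\ge1}\frac1{n!}\int\E D^nX\,\E D^nY\,\dd\nu^n$. If we fix one variable $h$, bound $1/n!$ by $1/(n-1)!$, and use the Cauchy-Schwarz inequality and the same representation for $D_hX$ and $D_hY$, we get
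\begin{equation}\label{eq:covineq}
|\Cov(X,Y)|\le\int\|D_hX\|_2\,\|D_hY\|_2\,\nu(\dd h).
\end{equation}
We introduce the functions
\[
\fhi_j=\rho_j^{-(2d+2)}\le1,\qquad\Phi(h)=\sum_{j=0}^m\fhi_j(h),\qquad\Psi(h,h')=\sum_{j=0}^m\fhi_j(h)\fhi_j(h')\le\Phi(h).
\]

\begin{lem}\label{lem:diff}
For $0\le i,j\le m$ and $p\ge1$, we have $\|X_j\|_p\lesssim1$ and
\begin{gather}
\|D_hX_j\|_4\lesssim\fhi_j(h),\qquad\|D^2_{h,h'}X_j\|_4\lesssim\fhi_j(h)\fhi_j(h'),\label{eq:D}\\
|\Cov(X_i,X_j)|\lesssim e^{-|i-j|/3}.\label{eq:cov}
\end{gather}
Moreover, for $n\in\{0,1,2,3\}$,
\begin{equation}\label{eq:int}
\int\Phi(h)^n\,\Psi(h,h')\,\nu(\dd h)\lesssim\Phi(h')\qquad\text{and}\qquad\int\Phi^{n+1}\,\dd\nu\lesssim m.
\end{equation}
\end{lem}

\begin{proof}
Adding half-spaces can only decrease $R_j$. A vertex in $I_j$ is the intersection of $d$ hyperplanes with parameters in $S_j(R_j)$. So, after the addition of at most two half-spaces,
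\[
|X_j|\le C\big(d+2+\Pi^{(\la)}(S_j(R_j))\big)^d .
\]
We split according to the value $R$ of $\lceil R_j\rceil$ and use the Cauchy-Schwarz inequality. The variable $\Pi^{(\la)}(S_j(R))$ is Poisson with mean $\lesssim R^{2d+1}$ by Lemma \ref{lem:measure}, and the tail of $R_j$ decays faster than any power by Lemma \ref{lem:radius}. So every moment of the right-hand side is $\lesssim1$.

If $\rho_j(h)>R_j$, then $H_h$ contains a neighborhood of the part of the cell in $I_j$, and $D_hX_j=0$. This remains true after the addition of $h'$. By symmetry, $D^2_{h,h'}X_j=0$ if $\max(\rho_j(h),\rho_j(h'))>R_j$. H\"older's inequality and the bound $\P[R_j\ge\rho]^{1/8}\lesssim\rho^{-(4d+4)}$ give \eqref{eq:D}.

Next, by Lemma \ref{lem:measure}$(a)$,
\[
\int\min(\fhi_i,\fhi_j)\,\dd\nu=(2d+2)\int_3^\infty R^{-2d-3}\,\nu\big(S_i(R)\cap S_j(R)\big)\,\dd R\lesssim e^{-|i-j|/3}.
\]
With \eqref{eq:covineq} and \eqref{eq:D}, this proves \eqref{eq:cov}. It also gives
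\[
\int\fhi_j\fhi_{j_1}\cdots\fhi_{j_n}\,\dd\nu\lesssim\exp\big(-\tfrac13\max_l|j_l-j|\big).
\]
Summing over $j_1,\dots,j_n$, we obtain $\int\fhi_j\Phi^n\,\dd\nu\lesssim1$. Both bounds in \eqref{eq:int} follow.
\end{proof}

\subsection{Coupling of the two cells}\label{sec:couple}

Let $\Pi$ be independent of $\sS$. As $\nu_+\le\mu$, we can construct $\Pi^{(\la)}$ by thinning $\Pi$ and adding an independent Poisson process with intensity $\nu_-$. Let $n_j=1+\min(j,m-j)$.

\begin{prop}\label{prop:coupling}
Under this coupling, for every $p\ge1$ and $0\le j\le m$,
\[
\P[X_j\ne X_j^\cK]\lesssim n_j^{-p}\qquad\text{and}\qquad\|X_j-X_j^\cK\|_2\lesssim n_j^{-4}.
\]
\end{prop}

\begin{proof}
The second bound follows from the first one, from Lemma \ref{lem:diff} and from H\"older's inequality. The first one is trivial for $j\in\{0,m\}$. Let $1\le j\le m-1$ and $R=3n_j$, and suppose that the following three conditions hold:
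\begin{itemize}
\item $R_j\le R$ and $R_j^\cK\le R$;
\item $\Pi$ and $\Pi^{(\la)}$ have the same points in $S_j(R)$;
\item none of the half-spaces induced by $Z_1,\dots,Z_d$ is in $S_j(R)$.
\end{itemize}
Then the two convex sets coincide in a neighborhood of $Q_j(R)$, and this box contains their parts in $I_j$. So $X_j=X_j^\cK$.

By Lemma \ref{lem:radius}, the first condition fails with probability $\lesssim n_j^{-p}$. By Lemma \ref{lem:measure}$(b)$, the second one fails with probability $\lesssim n_j^{d+3}e^{-n_j/3}$.

The third condition depends only on $\sS$. Let $(\theta,\alpha,\beta)$ be induced by $Z_i$. The depth \eqref{eq:depth} is an $(a/\la)$-Lipschitz function on the cap, so $|\beta|\le a/\la\le As_m^{-d}$. Moreover $\alpha\ge\frac a2|W_i-W_0|\ge\frac12e^{-M}s_m$. If this half-space is in $S_j(R)$, then
\[
\tfrac12e^{-M}s_m\le\alpha\le Rs_j+Re^j|\beta|\le3(1+m-j)(1+A)s_j .
\]
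This forces $m-j\le CM$. In that case $1\lesssim n_j^{-p}$, and there is nothing to prove.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{theo:main} $(i)$: the scaling limit}

We begin with the geometry of the limit.

\begin{prop}\label{prop:germ}
The sets $\cC^{(\infty)}$ and $\cK$ can be coupled so that they almost surely coincide below some positive height. The set $\cC^{(\infty)}$ is a convex body, and $\cC^{(\infty)}\cap\{t\ge\eps\}$ is a polytope for every $\eps\in(0,1)$.
\end{prop}

\begin{proof}
Condition on $(A,W_0,\dots,W_d)$. Complete the Poisson points of $\Xi$ which satisfy $y>y_0$ with an independent Poisson process in the bounded region $\{y>y_0,\ |x|^2+2y\le A^2\}$. After translation by $-(x_0,y_0)$, we get a process of intensity $1$ in $\R^{d-1}\times(0,\infty)$, which we use to define $\cK$.

The two families of half-spaces differ by finitely many elements and by those which come from the layer $0<y<y_0$. If the boundary of one of the latter meets a given bounded set, then $|x-x_0|$ is bounded. So these boundaries are locally finite. Since every half-space contains the origin in its interior, $\cC^{(\infty)}$ and $\cK$ coincide in a ball $U$ centered at the origin. For small $\eps$, Lemma \ref{lem:K} shows that $\cK\cap\{t\le\eps\}$ lies in the interior of $U$. By convexity, $\cC^{(\infty)}\cap\{t\le\eps\}$ is equal to this set. In particular $\cC^{(\infty)}$ has interior points, and $\cC^{(\infty)}\cap\{t\le0\}=\{0\}$.

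Write $x_0=\sum_{i=1}^dp_ix_i$ as a convex combination. Averaging the $d$ corresponding inequalities in \eqref{eq:menhir} gives $0\le(1-t)\sum_ip_i|x_i-x_0|^2$, so $t\le1$ on $\cC^{(\infty)}$. Thus $\cC^{(\infty)}$ contains no half-line from the origin, and it is compact. The last assertion holds because its hyperplanes are locally finite in $\bH$.
\end{proof}

\noindent The vertices of $\cC^{(\infty)}$ can therefore accumulate only at the origin. We show in Section \ref{sec:ii} that there are infinitely many of them.

\pass We turn to the convergence. By Lemma \ref{lem:top}, it suffices to prove it conditionally on $\sS=(A,W_0,\dots,W_d)$, for almost every fixed value of this vector. Write the nuclei as $(\la^{1/(d+1)}x,-\la^{-(d-1)/(d+1)}y)$. This change of variables preserves volume, so we can use one Poisson process $\xi$ of points $(x,y)\in\R^{d-1}\times(0,\infty)$ for all $\la$. Put $\delta=\la^{-2d/(d+1)}$. The nuclei outside $B^*$ are the points of $\xi$ with $|x|^2+2y+\delta y^2>A^2$. The nucleus $Z_i$ becomes $(x_i,y_i^\la)$, where $y_i^\la=A^2g_{\delta A^2}(W_i)\to y_i$. The set $C_\la=F^{(\la)}(\cC^{(\la)}-Z^{(\la)})$ is defined by the inequalities
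\begin{equation}\label{eq:Cla}
|u|^2+2ty_0^\la\le|u+x_0-x|^2+2ty+\delta(y-y_0^\la)^2,
\end{equation}
where $(x,y)$ runs over the nuclei other than $(x_0,y_0^\la)$. For $\delta=0$, this is \eqref{eq:menhir}.

Each inequality in \eqref{eq:menhir} is a limit of inequalities \eqref{eq:Cla}. So every limit of points of the sets $C_\la$ belongs to $\cC^{(\infty)}$.

Conversely, let $(u,t)$ be interior to $\cC^{(\infty)}$, so that $t>0$. Only finitely many points of $\xi$ satisfy $|u+x_0-x|^2+2ty\le|u|^2+2ty_0+1$, and \eqref{eq:Cla} holds for all the others as soon as $\la$ is large. Among these finitely many points, those with $|x|^2+2y<A^2$ are eventually discarded, and almost surely none has $|x|^2+2y=A^2$. The remaining ones, and the points $(x_i,y_i)$ with $1\le i\le d$, satisfy the limiting inequality strictly. Hence $(u,t)\in C_\la$ for large $\la$.

Let $\eps>0$. By the last paragraph, $C_\la$ eventually contains a finite $\eps$-net of $\cC^{(\infty)}$. Suppose that, along a subsequence, $C_\la$ also contains a point at distance more than $\eps$ from $\cC^{(\infty)}$. By convexity it then contains a point at distance exactly $\eps$, and a limit of such points cannot belong to $\cC^{(\infty)}$. This contradiction proves that $C_\la\to\cC^{(\infty)}$ almost surely for the Hausdorff metric.\qed

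\subsection{Proof of Theorem \ref{theo:main} $(ii)$: the bottom of the menhir}\label{sec:ii}

The coupling is given by Proposition \ref{prop:germ}, and the scale invariance was proved in Section \ref{sec:ideal}. Let $\psi\ge0$ be bounded and continuous on $\bS^{d-2}\times[0,\infty)$. By Birkhoff's theorem and Proposition \ref{prop:vertices}, almost surely
\[
\frac1n\sum_{(u,t)}\psi\Big(\frac u{|u|},\frac{\kappa|u|^{d+1}}{(d+1)t}\Big)\underset{n\to\infty}\longrightarrow c_{d,0}\,\E\,\psi(\Theta,G'),
\]
where the sum runs over the vertices of $\cK$ with $e^{-n}\le t<1$. By monotonicity, $n$ may be taken real. Under the coupling, these vertices differ from those of $\cC^{(\infty)}$ with $t\ge e^{-n}$ by a finite set which does not depend on $n$ for large $n$. Taking $\psi=1$ shows that $\cC^{(\infty)}$ has infinitely many vertices. Taking ratios for a countable convergence-determining family of functions $\psi$ gives the result.\qed

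\subsection{Proof of Theorem \ref{theo:main} $(iii)$: mean and covariance}\label{sec:iii}

Let $X=\langle\ell,f(\cC^{(\la)})\rangle$ and $Y_m=\sum_{j=0}^mX_j^\cK$. By \eqref{eq:cov} for $\cK$, the series
\begin{equation}\label{eq:sigma}
\sigma^2=\sum_{j\in\Z}\Cov(X_0^\cK,X_j^\cK)
\end{equation}
converges, and $\Var Y_m=\sigma^2m+O(1)$. It is a quadratic form in $\ell$, and we define $\Sigma$ as its matrix.

\begin{prop}\label{prop:moments}
We have
\[
\big|\E[X\mid\sS]-\langle\ell,c_d\rangle\log\la\big|\lesssim1\qquad\text{and}\qquad\big|\Var(X\mid\sS)-\sigma^2\log\la\big|\lesssim1 .
\]
\end{prop}

\begin{proof}
The first bound follows from Proposition \ref{prop:coupling}, since $\sum_jn_j^{-4}$ is bounded and $\E X_j^\cK=\langle\ell,c_d\rangle$. By Lemma \ref{lem:diff} and Proposition \ref{prop:coupling},
\[
\big|\Cov(X_i,X_j\mid\sS)-\Cov(X_i^\cK,X_j^\cK)\big|\lesssim\min\big(e^{-|i-j|/3},\,n_i^{-4}+n_j^{-4}\big)\le e^{-|i-j|/6}\big(n_i^{-2}+n_j^{-2}\big).
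\]
The sum of the right-hand side over $i$ and $j$ is bounded. So $|\Var(X\mid\sS)-\Var Y_m|\lesssim1$.
\end{proof}

\noindent The moments of $M$ are bounded by Lemma \ref{lem:top}. Hence $\E X=\langle\ell,c_d\rangle\log\la+O(1)$ and
\[
\Var X=\E\Var(X\mid\sS)+\Var\E[X\mid\sS]=\sigma^2\log\la+O(1).
\]
The estimate on covariances follows by polarization.

\pass It remains to find the kernel of $\Sigma$. If $\langle\ell,f\rangle$ is constant on simple polytopes, then $X$ is constant and $\sigma=0$. For the converse, we graft an arbitrary simple polytope on a vertex of $\cK$. This is the classical connected sum.

\begin{lem}\label{lem:graft}
Let $P$ be a simple $d$-polytope with $d+n$ facets, and let $v\in\bH$ be a vertex of $\cK$. There is a nonempty open set of $n$-tuples $(h_1,\dots,h_n)$ with $\beta_i>0$ such that the intersection with $H_{h_1},\dots,H_{h_n}$ changes $\cK$ only near $v$, and increases the number of $k$-faces by $f_k(P)-\binom dk-\one_{\{k=0\}}$ for $0\le k\le d-1$.
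\end{lem}

\begin{proof}
Up to an affine map, $P=\{x\in\R_+^d:\langle b_i,x\rangle\le1,\ 1\le i\le n\}$. Let $\one=(1,\dots,1)$. Choose $\eps>0$ so small that $0$ is the only vertex of $P$ with $\langle\one,x\rangle\le\eps$, and that all the vectors $\one-\eps b_i$ have positive coordinates. The projective map $x\mapsto x/(\langle\one,x\rangle-\eps)$ sends $P\cap\{\langle\one,x\rangle>\eps\}$ onto
\[
P'=\{x\in\R_+^d:\langle\one-\eps b_i,x\rangle\ge1,\ 1\le i\le n\}.
\]
So $P'$ is a simple polyhedron whose faces correspond to the faces of $P$ other than $\{0\}$. It is obtained from the orthant, which has $\binom dk$ faces of dimension $k$, by removing a bounded set.

We map the orthant affinely onto the tangent cone of $\cK$ at $v$, contracting enough for the removed set to lie in a neighborhood of $v$ in which $\cK$ equals this cone. Each of the $n$ new inequalities is then a positive combination of the $d$ inequalities $\langle u,\theta\rangle-t\beta\le\alpha$ active at $v$, with a slightly smaller right-hand side. So it has the form $\langle u,\vartheta\rangle-t\beta\le\alpha$ with $\alpha,\beta>0$. As $P'$ is simple, small perturbations of the new inequalities do not change the combinatorial type. They include an open set on which each $\vartheta$ is nonzero and can be normalized.
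\end{proof}

\noindent Assume now that $\langle\ell,f\rangle$ is not constant on simple polytopes. We can then choose $P$ such that
\begin{equation}\label{eq:nonzero}
\sum_k\ell_k\Big(f_k(P)-\binom dk-\one_{\{k=0\}}\Big)\ne0 .
\end{equation}
For $\cK$ we have $\rho_j(h)\ge\alpha/s_j+\beta s_j^d$. By \eqref{eq:D}, the series $\Delta_h=\sum_{j\in\Z}D_hX_j^\cK$ therefore converges almost surely and in $L^2$, uniformly for $h$ in a compact subset of $\{\alpha,\beta>0\}$. We claim that
\begin{equation}\label{eq:positive}
\int\E\Delta_h^2\,\mu(\dd h)>0 .
\end{equation}
Suppose not. By the Mecke formula, $\Delta_h$ then also vanishes almost surely when almost any finite tuple of points has first been added to $\Pi$. Adding $h_1,\dots,h_n$ one at a time and using Fubini's theorem, we find that almost surely, for almost every $n$-tuple, the sum over $j$ of the increments of $X_j^\cK$ is zero. But $\cK$ has a vertex in $\bH$, and for almost every tuple given by Lemma \ref{lem:graft} this sum equals \eqref{eq:nonzero}. Indeed, the new faces are bounded, and a truncated face has a summit if and only if it had one before. This contradiction proves \eqref{eq:positive}.

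By scale invariance, there is a compact set $U\subset\{1\le\alpha<s_1,\ \beta>0\}$ with $\int_U\E\Delta_h^2\,\dd\mu>0$. Its images $U_j$ under $F^{(e^{-j})}$ are disjoint and carry the same integral. By the uniform convergence above, there are constants $c,L>0$ such that $\int_{U_j}\E(D_hY_m)^2\,\dd\mu\ge c$ whenever $L\le j\le m-L$. Together with Lemma \ref{lem:diff}, this gives for large $m$
\[
\frac{cm}2\le\mathcal I_1:=\int\E(D_hY_m)^2\,\dd\mu<\infty,\qquad\mathcal I_2:=\int\E(D^2_{h,h'}Y_m)^2\,\dd\mu^2\le C\int\Psi^2\,\dd\mu^2\le C'm .
\]
By \cite[Theorem 1.1]{ST}, a square-integrable Poisson functional for which $\mathcal I_2\le q\,\mathcal I_1<\infty$ has variance at least $4\mathcal I_1/(q+2)^2$. So $\Var Y_m$ grows linearly, and $\sigma>0$.

Finally, the affine hull of the $f$-vectors of simple $d$-polytopes has dimension $\lfloor d/2\rfloor$, by duality and \cite[Section 9.2]{Gru}. This is the rank of $\Sigma$. No $f_k$ is constant on simple polytopes, so $\Sigma_{kk}>0$.\qed

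\subsection{Proof of Theorem \ref{theo:main} $(iv)$: the rate of normal approximation}

We use \cite[Theorem 1.2]{LPS} in the following form, which results from H\"older's inequality. Let $X$ be a functional of a Poisson process with intensity $\nu$, with variance $V\in(0,\infty)$. Suppose that $\|D_hX\|_4\le\Phi_1(h)$ and $\|D^2_{h,h'}X\|_4\le\Psi_1(h,h')$, where $\int\Phi_1^2\,\dd\nu<\infty$. Then the Kolmogorov distance between $(X-\E X)/\sqrt V$ and $N$ is at most an absolute constant times
\begin{equation}\label{eq:LPS}
\frac{\sqrt\Gamma}V+\Big(\frac1{V^{3/2}}+\frac{\|X-\E X\|_4}{V^2}\Big)\int\Phi_1^3\,\dd\nu,
\end{equation}
where
\begin{align*}
\Gamma={}&\int\Big(\int\big(\Phi_1(h)+\Psi_1(h,h')\big)\Psi_1(h,h')\,\nu(\dd h)\Big)^2\nu(\dd h')+\int\Phi_1^4\,\dd\nu\\
&+\iint\big(\Phi_1(h)^2+\Psi_1(h,h')^2\big)\Psi_1(h,h')^2\,\nu(\dd h)\,\nu(\dd h').
\end{align*}

We apply this to $X=\sum_{j=0}^mX_j$ conditionally on $\sS$, with the convention of Section \ref{sec:local}. By \eqref{eq:D}, we can take $\Phi_1=CM^C\Phi$ and $\Psi_1=CM^C\Psi$. Since $\Psi(h,h')\le\Phi(h)$, the bounds \eqref{eq:int} give
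\[
\Gamma\lesssim\int(\Phi+\Phi^2+\Phi^4)\,\dd\nu\lesssim m\qquad\text{and}\qquad\int\Phi_1^3\,\dd\nu\lesssim m .
\]
Let $\bar X=X-\E X$, which has all moments by Lemma \ref{lem:diff}. We have $D_h(\bar X^2)=2\bar XD_hX+(D_hX)^2$. So \eqref{eq:covineq}, applied to the variance of $\bar X^2$, yields
\[
\|\bar X\|_4^4\le V^2+8\|\bar X\|_4^2\int\Phi_1^2\,\dd\nu+2\int\Phi_1^4\,\dd\nu .
\]
As $V\lesssim m$, it follows that $\|\bar X\|_4\lesssim\sqrt m$.

Suppose first that $V\ge\frac12\sigma^2\log\la$. Then \eqref{eq:LPS} is $\lesssim m^{-1/2}$. By Proposition \ref{prop:moments}, the normal law with the conditional mean and variance of $X$ is at Kolmogorov distance $\lesssim m^{-1/2}$ from the normal law with mean $\langle\ell,c_d\rangle\log\la$ and variance $\sigma^2\log\la$. So the conditional law of $X$ is at distance $\lesssim m^{-1/2}$ from the latter. If $V<\frac12\sigma^2\log\la$, then Proposition \ref{prop:moments} gives $m\lesssim1$, and the same conclusion is trivial. We integrate over $\sS$ with Lemma \ref{lem:top} and obtain the bound in $(iv)$.

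The variable $f_k(\cC^{(\la)})$ is an integer and has variance $O(\log\la)$. By Chebyshev's inequality, it has an atom of mass at least $c/\sqrt{\log\la}$. Its Kolmogorov distance to any continuous law is at least half of this mass, so the order is optimal.\qed

\subsection{Proof of Theorem \ref{theo:main} $(v)$: the explicit constants}

\pass\textbf{Dimension two.} Here $b_2=3$ and $\E|\gamma_1-\gamma_2|=2\int_0^1x^2(1-x^2)\,\dd x=\frac4{15}$, so $c_{2,0}=\frac45$.

To compute the variance, we recover in our coordinates the recursion of \cite[Proposition 3.1]{CDE22}. The two sides of $\cK$ are independent and have the same law. The right one is the graph of $t\mapsto\min(\alpha+t\beta)$, the minimum being taken over a Poisson process with intensity $4\alpha\,\dd\alpha\,\dd\beta$. Let $\alpha(t)$ be the first coordinate of the minimizer at height $t$, and let $(\alpha_0,\beta_0)$ be the minimizer at height $1$. Given this point, the other ones form a Poisson process in $\{\alpha+\beta>\alpha_0+\beta_0\}$.

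As $t$ decreases, only the points with $\alpha<\alpha_0$ can overtake $(\alpha_0,\beta_0)$, and they do so when $1/t$ equals $z=(\beta-\beta_0)/(\alpha_0-\alpha)$. In the coordinates $(\alpha,z)$, their intensity is $4\alpha(\alpha_0-\alpha)\,\dd\alpha\,\dd z$. So the next minimizer satisfies $\alpha_1/\alpha_0\sim\mathrm{Beta}(2,2)$, and the points with a larger $z$ again form a Poisson process. By iteration, $(\log(\alpha_0/\alpha_n))_n$ is a renewal process. Its steps have mean $\frac12+\frac13=\frac56$ and variance $\frac14+\frac19=\frac{13}{36}$. By \cite[Section V.6]{Asm}, its counting function $\mathcal N$ satisfies
\[
\Var\mathcal N(s)\sim\frac{13/36}{(5/6)^3}\,s=\frac{78}{125}\,s .
\]

The number of vertices of the right side with height in $[e^{-m},1)$ is $\mathcal N(m/3+\zeta_m)$, where $\zeta_m=\log\alpha(1)-\log(e^{m/3}\alpha(e^{-m}))$. By scale invariance, both terms of $\zeta_m$ have the law of $\log\alpha_0$. Since $(\alpha_0,\beta_0)$ has density $4\alpha e^{-2(\alpha+\beta)^3/3}$, all the moments of $\zeta_m$ are bounded uniformly in $m$. By the renewal property, $\|\mathcal N(s+y)-\mathcal N(s-y)\|_4\le C(1+y)$ uniformly in $s$. Splitting according to the value of $\lceil|\zeta_m|\rceil$ and using H\"older's inequality, we get $\|\mathcal N(m/3+\zeta_m)-\mathcal N(m/3)\|_2=O(1)$. Adding the two sides gives $\Sigma_{00}=2\cdot\frac13\cdot\frac{78}{125}=\frac{52}{125}$.

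\pass\textbf{Dimension three.} A simple $3$-polytope has $f_1=\frac32f_0$ and $f_2=\frac12f_0+2$. So it suffices to compute $c_{3,0}=\frac{64\pi}3\,\E\Vol(T)$. Order the abscissas as $\eta_1<\eta_2<\eta_3$, and put $r=\eta_3-\eta_1$, $p=(\eta_3-\eta_2)/r$ and $w=p(1-p)$. Then $\Vol(T)=\frac r2|\gamma_2-z|$, where $z=p\gamma_1+(1-p)\gamma_3$. The mean of $|\gamma_2-z|$ given $z$ is $\frac34-z+\frac12z^4$. As $\E\gamma_i^n=3/(n+3)$, we obtain
\begin{equation}\label{eq:vol3}
\E\Vol(T)=\frac14\,\E\Big[r\Big(\frac37-\frac3{14}w+\frac3{175}w^2\Big)\Big].
\end{equation}

Set $\eta_i=\tan\phi_i$. Before ordering, the $\phi_i$ have density $\frac8{3\pi}\cos^4\phi$ on $(-\frac\pi2,\frac\pi2)$. We use the variables $\psi=\phi_3-\phi_1\in(0,\pi)$, $x=\phi_1+\phi_3\in(-\chi,\chi)$ and $y=2\phi_2-\phi_1-\phi_3\in(-\psi,\psi)$, where $\chi=\pi-\psi$. The Jacobian is $\frac14$, and
\begin{gather*}
2\cos\phi_1\cos\phi_3=\cos x-\cos\chi,\qquad2\cos^2\phi_2=1+\cos(x+y),\\
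2\sin(\phi_2-\phi_1)\sin(\phi_3-\phi_2)=\cos y-\cos\psi .
\end{gather*}
Write $C=\cos\psi$ and $S=\sin\psi$, and let $L_n(\psi)=\int_{-\psi}^\psi(\cos y-\cos\psi)^n\,\dd y$ and $L_n^*(\psi)=L_{n+1}(\psi)+CL_n(\psi)$. The mean range of three independent variables is $\frac32$ times the mean distance between two of them. With this remark for the first formula, we find
\begin{gather*}
\E r=\frac4{3\pi^2}\int_0^\pi SL_3(\psi)\,\dd\psi,\qquad
\E[rw^2]=\frac2{9\pi^3}\int_0^\pi\frac{L_2(\psi)L_5(\chi)}{S^3}\,\dd\psi,\\
\E[rw]=\frac4{9\pi^3}\int_0^\pi\frac{L_1(\psi)L_4(\chi)+L_1^*(\psi)L_4^*(\chi)}S\,\dd\psi .
\end{gather*}
Integration by parts gives $nL_n=-(2n-1)CL_{n-1}+(n-1)S^2L_{n-2}$, with $L_0=2\psi$. Hence
\begin{align*}
L_1&=-2C\psi+2S,\qquad L_2=(1+2C^2)\psi-3CS,\\
L_3&=-(3C+2C^3)\psi+\tfrac13(4+11C^2)S,\\
L_4&=(\tfrac34+6C^2+2C^4)\psi-\tfrac1{12}(55C+50C^3)S,\\
L_5&=-(\tfrac{15}4C+10C^3+2C^5)\psi+\tfrac1{60}(64+607C^2+274C^4)S .
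\end{align*}
The integral in $\E r$ equals $\frac{35\pi}{16}$. In the other two, we average the integrand with its image under $\psi\mapsto\pi-\psi$. The terms in $\psi\chi$ and the terms free of $\psi$ and $\chi$ are odd in $C$, and they cancel. The integrands for $\E[rw]$ and $\E[rw^2]$ become respectively
\[
\frac\pi{60}(77+161C^2-238C^4)\qquad\text{and}\qquad\frac\pi{30}(16+31C^2-47C^4),
\]
with integrals $\frac{91\pi^2}{80}$ and $\frac{37\pi^2}{80}$. Therefore
\[
\E r=\frac{35}{12\pi},\qquad\E[rw]=\frac{91}{180\pi},\qquad\E[rw^2]=\frac{37}{360\pi}.
\]
Inserting these values into \eqref{eq:vol3} gives $\E\Vol(T)=\frac{2001}{7000\pi}$, and $c_{3,0}=\frac{5336}{875}$.\qed

\end{document}
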